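\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Flavor-symmetry bounds on the strong decays of the $P_{cs}(4459)$ as a $\Xi_c\bar D^*$ molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing predictions for the strong decays of a molecular $P_{cs}(4459)$ depend on the chosen couplings and cutoffs. For an $SU(3)$-symmetric potential with physical thresholds, we express the $\Lambda_c\bar D_s^*$ decay amplitude exactly as an overlap of the molecular wave function with an octet ($\Lambda_c\bar D^*$-like) scattering state. The relation contains no decay vertex. It holds to all orders in the potential and for any number of closed channels. A slope condition on the form factors, met by the usual regulators, turns it into a lower bound on $\Gamma(\Lambda_c\bar D_s^*)/P$, where $P$ is the $\Xi_c\bar D^*$ probability. The bound is 51 MeV when the octet phase shift $\delta_8$ vanishes, and it is optimal there. It stays above 18 MeV for $|\delta_8|\le20^\circ$. Under these conditions the width of 0.6--2.0 MeV found in arXiv:2101.10614 is excluded for $-44^\circ\le\delta_8\le32^\circ$. We also bound $\Gamma(\Lambda_c\bar D_s^*)/\Gamma(J/\psi\Lambda)$ from both sides in terms of the $\Lambda_c\bar D^*\to J/\psi N$ amplitude.
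\end{abstract}

\maketitle

\section{Introduction}

After resolving three narrow $P_c$ states \cite{LHCb19}, the LHCb Collaboration found evidence for a strange partner in the $J/\psi\Lambda$ spectrum \cite{LHCb21}. This state, the $P_{cs}(4459)$, has $M=4458.8\pm2.9^{+4.7}_{-1.1}$ MeV and $\Gamma=17.3\pm6.5^{+8.0}_{-5.7}$ MeV. Belle data later showed a signal with $M=4471.7\pm4.8\pm0.6$ MeV and $\Gamma=21.9\pm13.1\pm2.7$ MeV \cite{Belle}. Both masses lie slightly below the $\Xi_c\bar D^*$ threshold, which suggests a hadronic molecule.

Chen described the state as a coupled $\Xi_c\bar D^*/\Xi_c^*\bar D/\Xi_c'\bar D^*/\Xi_c^*\bar D^*$ system with $I(J^P)=0(3/2^-)$ and a $\Xi_c\bar D^*$ probability of 39\% \cite{Chen20}. Folding its wave function with $SU(4)$ exchange amplitudes gave $\Gamma(\Lambda_c\bar D_s^*)=0.6$--$2.0$ MeV and $\mathcal R\equiv\Gamma(\Lambda_c\bar D_s^*)/\Gamma(J/\psi\Lambda)\approx10$ \cite{Chen21}. In the unitary model of Xiao, Wu and Zou, by contrast, $\Lambda_c\bar D_s^*$ is the main decay mode \cite{Xiao}. The recent triangle-loop calculation of Deng {\it et al.} finds widths that are sensitive to the cutoff, which it calibrates on the $P_c(4312)$ \cite{Deng}. A Born--Oppenheimer analysis leaves open why the $P_{cs}$ states are so narrow \cite{Alasiri}.

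The closest earlier work is that of Yan {\it et al.} \cite{Yan}. They used the $SU(3)$ structure of a two-channel contact potential to fit its two couplings to the mass and width at a fixed cutoff. They found a $\Lambda_c\bar D^*$ pole near threshold. The same channel mixing, including $SU(3)$ breaking, was studied in Refs.~\cite{KChen22,KChen26}. Each of these results refers to a particular interaction.

Here we derive relations that hold for whole classes of interactions. We obtain an exact formula for the open-charm decay, a lower bound on its width, and two-sided bounds on $\mathcal R$. To our knowledge such bounds have not been given for the $P_{cs}$ states. The idea of writing a decay amplitude through the symmetry-breaking part of the Hamiltonian is borrowed from the theory of isobaric analog resonances \cite{Lane,Auerbach}.

The derivations are in Sec.~\ref{sec2}. Section~\ref{sec3} checks the formula against published coupled-channel solutions and evaluates the bounds. Section~\ref{sec4} gives the conclusions and their limits.

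\section{Two-body strong decay}\label{sec2}

We work in the sector $I(J^P)=0(3/2^-)$. Let $|1\rangle=\Lambda_c\bar D_s^*$ and $|2\rangle=\Xi_c\bar D^*$, with thresholds $M_1=4398.7$ MeV and $M_2=4477.6$ MeV \cite{PDG}. Their reduced masses differ by less than 1\%, and we use $\mu=1103$ MeV for both. For $M_1<E<M_2$ define
\begin{equation}
Q=E-M_1=\frac{p^2}{2\mu},\qquad B=M_2-E=\frac{\gamma^2}{2\mu},\qquad \kappa^2=p^2+\gamma^2 .
\end{equation}
The flavor singlet and octet are \cite{KChen26}
\begin{equation}\label{flavor}
|S\rangle=s|1\rangle+c|2\rangle,\qquad |O\rangle=c|1\rangle-s|2\rangle,\qquad s=\sqrt{1/3},\quad c=\sqrt{2/3}.
\end{equation}
The isoscalar channels $\Xi_c^*\bar D$, $\Xi_c'\bar D^*$ and $\Xi_c^*\bar D^*$ are closed. They are pure octets, because $6\otimes3=8\oplus10$ and the decuplet has no isoscalar of strangeness $-1$. The $J/\psi\Lambda$ channel is also a pure octet.

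We make three assumptions.
\begin{enumerate}
\item[(a)] The system obeys a coupled-channel Schr\"odinger equation with a real, symmetric, short-range potential $V$. It may be nonlocal and arbitrarily strong. Any number of closed octet or singlet channels may be included.
\item[(b)] $V$ is $SU(3)$ symmetric, while the thresholds take their physical values.
\item[(c)] Channels 1 and 2 are kept in the $S$ wave. As in Ref.~\cite{Chen21}, $D$-wave decays are dropped, and the $J/\psi\Lambda$ and charmless modes are treated as perturbations.
\end{enumerate}

\medskip\noindent{\it Definition of the width.}
Let $\Psi$ be the real regular scattering solution. Its reduced radial functions are normalized by $u_1\to\sin(pr+\delta)$, and $u_2\to0$ at infinity. The $\Xi_c\bar D^*$ probability per unit energy is $n(E)=(2\mu/\pi p)\int u_2^2\,dr$. In the spirit of the dwell time \cite{Smith}, we define
\begin{equation}\label{W}
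W(E)=\frac{2}{\pi n(E)}=\frac{p}{\mu\int_0^\infty u_2^2\,dr}.
\end{equation}
An isolated resonance with $\Xi_c\bar D^*$ probability $P$ and $\Gamma_1=\Gamma(\Lambda_c\bar D_s^*)$ has $n=(P\Gamma_1/2\pi)/[(E-M)^2+\Gamma_1^2/4]$. Therefore
\begin{equation}\label{BW}
W(M)=\Gamma_1/P .
\end{equation}
All statements about $W$ below are exact at each energy. Equation~(\ref{BW}) is the usual isolated-resonance approximation, and it is most accurate for the narrow states that our bounds exclude.

\medskip\noindent{\it The overlap formula.}
Let $H_8$ be the Hamiltonian formed from the octet block of $V$, with threshold $M_1$ for $|O\rangle$ and the physical thresholds for the closed octet channels. Put $L=2\mu(H_8-E)$. Let $\Phi$ be the real regular solution of $L\Phi=0$, with $|O\rangle$ component $\phi\to\sin(pr+\delta_8)$. By (b), $H_8$ has the same potential as the nonstrange $\Lambda_c\bar D^*/\Sigma_c^{(*)}\bar D^{(*)}$ system. Thus $\delta_8$ is the $\Lambda_c\bar D^*$ phase shift at momentum $p$, up to kinematic differences given in Sec.~\ref{sec3}.

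In the space of channels 1 and 2 the threshold matrix is $M_1+(M_2-M_1)|2\rangle\langle2|$. Its second term is the only part of the Hamiltonian that mixes singlet and octet. Projecting the Schr\"odinger equation on the octet and using $\langle O|2\rangle=-s$ gives
\begin{equation}\label{proj}
L\Psi_8=s\kappa^2u_2\,|O\rangle .
\end{equation}
Here $\Psi_8$ is the octet part of $\Psi$, whose $|O\rangle$ component is $cu_1-su_2\to c\sin(pr+\delta)$. The singlet potential has dropped out.

Let $X$ and $Z$ be regular vectors with decaying closed components and with $|O\rangle$ components $X_O$ and $Z_O$. Integration by parts gives
\begin{equation}\label{green}
\langle X|LZ\rangle-\langle LX|Z\rangle=\lim_{r\to\infty}\,(X_O'Z_O-X_OZ_O').
\end{equation}
For the pair $(\Phi,\Psi_8)$ the right-hand side is $cp\sin\rho$, with $\rho\equiv\delta-\delta_8$. Hence
\begin{equation}\label{overlap}
p\sin\rho=\frac sc\,\kappa^2\int_0^\infty\phi\,u_2\,dr .
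\end{equation}

To evaluate the overlap, introduce the molecular vertex function $f$ and the half-off-shell octet amplitude $h$:
\begin{equation}\label{fh}
f(k)=\int_0^\infty\frac{\sin kr}{k}\,(-u_2''+\gamma^2u_2)\,dr,\qquad
h(k)=\int_0^\infty\frac{\sin kr}{k}\,(-\phi''-p^2\phi)\,dr .
\end{equation}
The sources in parentheses are components of $-2\mu V\Psi$ and $-2\mu V\Phi$, so they have the range of the force. Integration by parts gives $h(p)=\sin\delta_8$. Inverting the sine transforms, we have
\begin{equation}\label{invert}
u_2=\frac2\pi\int_0^\infty\frac{kf(k)\sin kr}{k^2+\gamma^2}\,dk,\qquad
\phi=\cos\delta_8\sin pr+\frac2\pi\,{\rm p.v.}\!\int_0^\infty\frac{kh(k)\sin kr}{k^2-p^2}\,dk .
\end{equation}
Write $f=f(p)\hat f$ and $h=h(p)\hat h$. Parseval's relation then gives
\begin{equation}\label{parseval}
\int u_2^2\,dr=\frac{f(p)^2\,\mathcal N}{2\gamma},\qquad
\int\phi\,u_2\,dr=\frac{p\,f(p)}{\kappa^2}\,A,\qquad A=\cos\delta_8-\zeta\sin\delta_8,
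\end{equation}
where
\begin{eqnarray}
\mathcal N&=&\frac{4\gamma}{\pi}\int_0^\infty\frac{k^2\hat f^2\,dk}{(k^2+\gamma^2)^2}
=1+\frac{4\gamma}{\pi}\int_0^\infty\frac{k^2(\hat f^2-1)\,dk}{(k^2+\gamma^2)^2},\label{N}\\
\zeta&=&-\frac{2\kappa^2}{\pi p}\,{\rm p.v.}\!\int_0^\infty\frac{k^2\hat f\hat h\,dk}{(k^2+\gamma^2)(k^2-p^2)}
=-\frac\gamma p+\frac{2\kappa^2}{\pi p}\int_0^\infty\frac{k^2}{k^2+\gamma^2}\,\frac{1-\hat f\hat h}{k^2-p^2}\,dk.\label{zeta}
\end{eqnarray}
The second forms follow because, for $\hat f=\hat h=1$, the first integrals equal $\pi/(4\gamma)$ and $\pi\gamma/(2\kappa^2)$.

Equation~(\ref{overlap}) now reads
\begin{equation}\label{sinrho}
c\sin\rho=s\,f(p)\,A .
\end{equation}
We use it to eliminate $f(p)$ from Eq.~(\ref{W}). With $2s^2/c^2=1$ and $p\gamma/\mu=2\sqrt{BQ}$, the result is
\begin{equation}\label{master}
\boxed{\;W\sin^2\rho=2\sqrt{BQ}\;\frac{(\cos\delta_8-\zeta\sin\delta_8)^2}{\mathcal N}\;}
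\end{equation}
The scale of the width is set by the distances to the two thresholds. The right-hand side is always a lower bound on $W$, and it equals $W$ when $\rho=\pi/2$.

\medskip\noindent{\it Lower bound on the $\Lambda_c\bar D_s^*$ width.}
For $0\le\epsilon\le1$, we say that a form factor $g=g(p)\hat g$ belongs to the class $\mathcal C(\Lambda_0,\epsilon)$ if
\begin{equation}\label{class}
0\le\frac{1-\hat g(k)}{k^2-p^2}\le\frac1{\Lambda_0^2}\quad{\rm and}\quad\hat g(k)\ge-\epsilon\qquad\mbox{for all }k\neq p .
\end{equation}
If $g$ vanishes identically we take $\hat g=1$. The condition limits how fast $\hat g$ falls, but does not fix its shape. Examples are listed in Sec.~\ref{sec3}.

Suppose $f$ and $h$ belong to this class. Let $\ell(k)=1-(k^2-p^2)/\Lambda_0^2$, which vanishes at $k_0=(p^2+\Lambda_0^2)^{1/2}$. Then both $F=\hat f\hat h$ and $F=\hat f^2$ satisfy
\begin{equation}\label{envelope}
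1\le F\le\ell^2\quad(k<p),\qquad \ell^2\le F\le1\quad(p<k<k_0),\qquad -\epsilon\le F\le1\quad(k>k_0).
\end{equation}
Inserting these inequalities pointwise in Eqs.~(\ref{N}) and (\ref{zeta}) gives
\begin{equation}\label{ranges}
\mathcal N\le\mathcal N_+,\qquad -\gamma/p\le\zeta\le\zeta_+ .
\end{equation}
The integrals are elementary. With $a=1+\kappa^2/\Lambda_0^2$ and $\alpha=\arctan(p/\gamma)$,
\begin{eqnarray}
\mathcal N_+&=&1+\frac{4\gamma}{\pi}\left[\frac{a^2-1}{2}\left(\frac\alpha\gamma-\frac p{\kappa^2}\right)-\frac{2a(p-\gamma\alpha)}{\Lambda_0^2}+\frac{p^3}{3\Lambda_0^4}\right],\\
\zeta_+&=&-\frac\gamma p+\frac{2\kappa^2}{\pi p\Lambda_0^2}\left[(1+a)\left(k_0-\gamma\arctan\frac{k_0}\gamma\right)-\frac{k_0^3}{3\Lambda_0^2}\right]
+\frac{2(1+\epsilon)}{\pi}\left[\frac\gamma p\arctan\frac\gamma{k_0}+{\rm artanh}\frac p{k_0}\right].\label{zetaplus}
\end{eqnarray}
Equation~(\ref{master}) therefore implies
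\begin{equation}\label{bound}
\boxed{\;W\ge\frac{2\sqrt{BQ}}{\mathcal N_+}\;\min_{-\gamma/p\le\zeta\le\zeta_+}(\cos\delta_8-\zeta\sin\delta_8)^2\;}
\end{equation}
The bound is positive unless $\cot\delta_8$ lies in $[-\gamma/p,\zeta_+]$.

At $\delta_8=0$ it cannot be improved within the class. To see this, switch off the octet potential. Take a separable singlet potential with form factor $\max(\ell,1)$, cut off at a large momentum, and tune its strength so that $\rho=\pi/2$. As the cutoff grows, $\mathcal N\to\mathcal N_+$ and $W$ approaches the bound.

\medskip\noindent{\it A bound that does not need $\delta_8$.}
Consider the two-channel contact theory, with any non-increasing regulator in $\mathcal C(\Lambda_0,0)$. Then $\hat f=\hat h$ is the regulator itself. Write $2\mu V_8=-|\chi\rangle\langle\chi|/(px)$, where $\int\chi\sin kr\,dr=k\hat f(k)$ and $x$ is an inverse coupling. Define
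\begin{equation}
G(w)=\frac2{\pi p}\,{\rm p.v.}\!\int_0^\infty\frac{k^2\hat f^2\,dk}{k^2-w},\qquad
Y=\frac{2\gamma}\pi\int_0^\infty\frac{\hat f^2\,dk}{k^2+\gamma^2}.
\end{equation}
Let $G_\gamma$, $G_0$ and $G_p$ be the values of $G$ at $w=-\gamma^2$, $0$ and $p^2$. Equations~(\ref{invert}) and (\ref{zeta}) give
\begin{equation}\label{contact}
\cot\delta_8=x-G_p,\qquad \zeta=G_\gamma-G_p,\qquad G_0-G_\gamma=\frac\gamma pY,\qquad
A^2=\frac{(x-G_\gamma)^2}{1+(x-G_p)^2}.
\end{equation}

The octet has a bound state exactly when $0<x<G_0$. Suppose it has none. Then $x$ runs from $G_0$ through infinity to $0^-$, which corresponds to an interval of $\delta_8$. This interval contains no zero of $A$, since $0<G_\gamma<G_0$. Between its zeros $|A|$ is a concave function of $\delta_8$, so its minimum is at $x=G_0$ or at $x=0$.

Let $Y_-$ and $G_-$ be the values of $Y$ and $G_\gamma$ for $\hat f=\min[1,\max(\ell,0)]$. By Eq.~(\ref{envelope}) they are lower bounds. The two endpoints are treated as follows.
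\begin{itemize}
\item At $x=G_0$ we have $A^2=(B/Q)Y^2/[1+(G_0-G_p)^2]$. Equation~(\ref{ranges}) at $\gamma=0$ gives $0\le G_0-G_p\le\zeta_0$, where $\zeta_0$ is Eq.~(\ref{zetaplus}) at $\gamma=0$ and fixed $p$. Moreover,
$$Y-\mathcal N=\frac{2\gamma}\pi\int_0^\infty\big[\hat f(k)^2-\hat f(\gamma)^2\big]\frac{\gamma^2-k^2}{(k^2+\gamma^2)^2}\,dk\ge0 .$$
Here the subtracted constant integrates to zero, and the integrand is non-negative because $\hat f$ is non-increasing.
\item At $x=0$ we have $A^2=G_\gamma^2/(1+G_p^2)$. If $\zeta_+\le2G_-+\gamma/p$, which holds in all cases used below, Eq.~(\ref{ranges}) gives $|G_p|\le G_\gamma+\gamma/p$. The resulting lower bound on $A^2$ increases with $G_\gamma$.
\end{itemize}
The absence of an octet bound state thus implies
\begin{equation}\label{nobound}
W\ge2\sqrt{BQ}\;\min\left\{\frac BQ\,\frac{Y_-}{1+\zeta_0^2},\ \frac{G_-^2}{\mathcal N_+[1+(G_-+\gamma/p)^2]}\right\}.
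\end{equation}

\medskip\noindent{\it The $J/\psi\Lambda$ mode.}
We return to a general potential and write the $S$ matrix as $1+2iT$. To first order in the hidden-charm transition,
$$T(\Lambda_c\bar D_s^*\to J/\psi\Lambda)=e^{i(\delta+\delta_\psi)}\,\mathcal T,\qquad \mathcal T=\langle\tau|\Psi_8\rangle .$$
Here $\delta_\psi$ is the $J/\psi\Lambda$ phase shift. The real octet vector $\tau$ is the transition potential applied to the $J/\psi\Lambda$ standing wave, with the flux factors absorbed. It may have components in all the closed octet channels. The corresponding octet amplitude $\mathcal T_8=\langle\tau|\Phi\rangle$ describes $\Lambda_c\bar D^*\to J/\psi N$.

Let $X$ be a real regular solution of $LX=p\tau$. For $\cos\delta_8\ne0$ we can add a multiple of $\Phi$ so that its $|O\rangle$ component behaves as $\xi\to K\cos pr$. Define $h_\psi$ by Eq.~(\ref{fh}) with $\phi$ replaced by $\xi$, so that $h_\psi(p)=K$. Define $\zeta_\psi$ by Eq.~(\ref{zeta}) with $\hat h$ replaced by $\hat h_\psi$. Since $\xi$ has no $\sin pr$ term, the calculation that led to Eq.~(\ref{parseval}) gives $\kappa^2\int\xi u_2\,dr=-pf(p)K\zeta_\psi$.

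Applying Eq.~(\ref{green}) to the pairs $(\Phi,X)$ and $(\Psi_8,X)$ gives
\begin{equation}
\mathcal T_8=K\cos\delta_8,\qquad \mathcal T=cK\cos\delta-s f(p)K\zeta_\psi .
\end{equation}
For $A\neq0$, Eq.~(\ref{sinrho}) and $\delta=\rho+\delta_8$ then yield
\begin{equation}\label{line}
\mathcal T=c\,\mathcal T_8\,(\cos\rho-\lambda\sin\rho),\qquad \lambda=\tan\delta_8+\frac{\zeta_\psi}{A\cos\delta_8}.
\end{equation}

Now let $f$, $h$ and $h_\psi$ belong to $\mathcal C(\Lambda_0,\epsilon)$. Put $\tan\beta=\max(\zeta_+,\gamma/p)$ and assume $|\delta_8|+\beta<\pi/2$. Then $|\zeta|,|\zeta_\psi|\le\tan\beta$ and $A\ge\cos(|\delta_8|+\beta)/\cos\beta$. It follows that
\begin{equation}\label{lambda}
|\lambda|\le\tan|\delta_8|+\frac{\sin\beta}{\cos\delta_8\cos(|\delta_8|+\beta)}=\tan(|\delta_8|+\beta).
\end{equation}
Equations~(\ref{line}) and (\ref{lambda}) hold at each energy and to all orders in the open-charm potential.

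To extract widths, we write the elastic and transition amplitudes as
$$e^{i\delta_8}\sin\delta_8+e^{2i\delta_8}e^{i\rho}\sin\rho\qquad{\rm and}\qquad
c\,\mathcal T_8\,e^{i(\delta_8+\delta_\psi)}\left[1+(i-\lambda)e^{i\rho}\sin\rho\right].$$
In the isolated-resonance approximation the octet quantities and the shape of $u_2$ are held fixed across the peak, so $\lambda$ is constant. The pole lies in $e^{i\rho}\sin\rho$, and the squared modulus of the ratio of the residues is $1/\mathcal R=c^2\mathcal T_8^2(1+\lambda^2)$. Therefore
\begin{equation}\label{ratio}
\boxed{\;\tfrac32\cos^2(|\delta_8|+\beta)\le\mathcal R\,\mathcal T_8^2\le\tfrac32\;}
\end{equation}
For contact interactions $\zeta_\psi=\zeta$, so $1+\lambda^2=(1+\zeta^2)/A^2$. The factor $A^2$ then cancels against Eq.~(\ref{master}), leaving a bound in which $\delta_8$ does not appear:
\begin{equation}\label{psi}
\Gamma(J/\psi\Lambda)\ge\frac{4\sqrt{BQ}}{3\,\mathcal N_+}\,P\,\mathcal T_8^2 .
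\end{equation}

\section{Numerical results}\label{sec3}

All our numbers are direct evaluations of the expressions above. At $E=4458.8$ MeV we have $B=18.8$ MeV, $Q=60.1$ MeV, $p=364$ MeV, $\gamma=204$ MeV and $2\sqrt{BQ}=67.2$ MeV.

We first test Eq.~(\ref{master}) against the coupled-channel solutions of Ref.~\cite{Yan}. We take the regulator to be $e^{-k^2/\Lambda_G^2}$, with their cutoff $\Lambda_G=0.75$ GeV. With $y=\sqrt2\gamma/\Lambda_G$, $z=\sqrt2p/\Lambda_G$ and their octet coupling $C_8=\tilde d_a$, the quantities in Eq.~(\ref{contact}) are
$$x=-\frac{2\pi e^{z^2}}{\mu pC_8},\quad G_0=\frac{e^{z^2}}{\sqrt\pi z},\quad G_0-G_p={\rm erfi}\,z,\quad
Y=e^{y^2+z^2}{\rm erfc}\,y,\quad \mathcal N=(1+2y^2)Y-\frac{2ye^{z^2}}{\sqrt\pi}.$$
Table~\ref{check} shows that the mass and the octet coupling alone reproduce their widths. The agreement is about 3\% for the two narrow states and 11\% for the broad one. This indicates the accuracy of Eq.~(\ref{BW}) with $P=1$.

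\begin{table}[h]
\caption{Equation~(\ref{master}) at $\rho=\pi/2$, compared with the widths to which the couplings of Ref.~\cite{Yan} were fitted.}\label{check}
\begin{tabular}{cccccc}
\hline\hline
Set&$M$ (MeV)&$C_8$ (fm$^2$)&$\delta_8$&$W$ (MeV)&$\Gamma$ in Ref.~\cite{Yan} (MeV)\\\hline
$B_2$&4458.8&$-0.79$&$50^\circ$&15.4&17.3\\
$B_3$&4454.9&$-1.02$&$63^\circ$&7.3&7.5\\
$B_4$&4467.8&$-0.78$&$47^\circ$&5.1&5.3\\
\hline\hline
\end{tabular}
\end{table}

Next we identify the form factors covered by Eq.~(\ref{class}). If $\hat g$ is positive, decreasing and convex in $k^2$, it is enough to test $k=0$. One finds that $\mathcal C(0.5~{\rm GeV},0)$ contains every monopole, Gaussian and dipole with cutoff above 0.50, 0.56 and 0.75 GeV, respectively. It also contains sharp cutoffs above 0.62 GeV. A contact theory with such a regulator satisfies the condition for all couplings and any number of channels.

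The larger class $\mathcal C(0.5~{\rm GeV},1/3)$ also contains every source in Eq.~(\ref{fh}) that has one sign and range $R\le0.79$ fm. Such a $\hat g$ is a positive average of $j_0(kr)/j_0(pr)$ over $r\le R$. The claim follows from $j_0(pr)\ge0.68$, $|\partial j_0(kr)/\partial k^2|\le r^2/6$, and the fact that $j_0$ decreases up to its first zero and obeys $|j_0|<0.22$ beyond it. Positive mixtures of all these examples also belong to the class.

\begin{table}[h]
\caption{Lower bounds on $\Gamma(\Lambda_c\bar D_s^*)/P$ in MeV from Eq.~(\ref{bound}) at $M=4458.8$ MeV, rounded down.}\label{bounds}
\begin{tabular}{cccc|ccccc}
\hline\hline
$\Lambda_0$ (GeV)&$\epsilon$&$\mathcal N_+$&$\zeta_+$&$\delta_8=-40^\circ$&$-20^\circ$&$0^\circ$&$20^\circ$&$40^\circ$\\\hline
0.5&1/3&1.304&0.974&8&28&51&18&1\\
0.5&0&1.304&0.793&8&28&51&23&3\\
1.0&0&1.067&0.131&10&35&63&50&29\\
\hline\hline
\end{tabular}
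\end{table}

The bounds are collected in Table~\ref{bounds}. Unless stated otherwise, the following conclusions use the largest class, in its first row.
\begin{itemize}
\item For $P=0.39$, as in Ref.~\cite{Chen21}, the $\Lambda_c\bar D_s^*$ width is at least 20 MeV at $\delta_8=0$ and at least 7 MeV for $|\delta_8|\le20^\circ$. A width of 2.0 MeV or less is excluded throughout $-44^\circ\le\delta_8\le32^\circ$.

\item A partial width cannot exceed the total width. The central LHCb value therefore requires $P\le0.34$ if $\delta_8=0$. For $P\simeq1$ it excludes $-30^\circ\le\delta_8\le21^\circ$. If the width is raised by one standard deviation, these become $P\le0.54$ and $-21^\circ\le\delta_8\le14^\circ$. At the Belle mass the bound for $\delta_8=0$ is 23 MeV, which is compatible with the Belle width.

\item For $\epsilon=0$ we find $(Y_-,G_-,\zeta_0)=(0.731,0.396,1.589)$ at $\Lambda_0=0.5$ GeV and $(0.798,0.708,0.660)$ at $\Lambda_0=1$ GeV. Equation~(\ref{nobound}) then gives $W\ge4.2$ MeV and $W\ge11.6$ MeV. In the zero-range limit it gives $W\ge2B\sqrt{B/Q}=21$ MeV. In the two-channel contact theory a smaller width forces an octet bound state, for every non-increasing regulator in the class.

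\item For $|\delta_8|\le20^\circ$, Eq.~(\ref{ratio}) gives $0.28\le\mathcal R\mathcal T_8^2\le1.5$. The $J=3/2$ $S$-wave part of the spin-averaged $J/\psi N\to\Lambda_c\bar D^*$ cross section is $\sigma=(8\pi/3q^2)\mathcal T_8^2=6.4\,\mathcal T_8^2$ mb. Here $q=0.71$ GeV is the $J/\psi$ momentum at the corresponding total energy of 4.36 GeV. Thus $1.8~{\rm mb}\lesssim\mathcal R\sigma\lesssim9.6~{\rm mb}$, and $\mathcal R=10$ requires $\sigma\approx0.2$--$1$ mb. For contact interactions, Eq.~(\ref{psi}) gives $\Gamma(J/\psi\Lambda)\ge34\,P\,\mathcal T_8^2$ MeV.
\end{itemize}

The octet problem differs slightly from the physical $\Lambda_c\bar D^*$ system in its kinematics. Its reduced mass is 3\% larger, its $J/\psi$ momentum is 8\% smaller, and its closed thresholds lie 21--24 MeV higher relative to the open one. The last effect has a definite sign. By Eq.~(\ref{green}), raising a closed threshold $M_j$ gives $\partial\delta_8/\partial M_j=-(2\mu/p)\int\Phi_j^2\,dr\le0$. A large positive $\delta_8$ therefore implies a phase shift at least as large for the nonstrange threshold spacings.

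The potential itself may also break $SU(3)$. Breaking within the octet block only changes $H_8$. A singlet--octet term $V_{OS}$ adds $-2\mu V_{OS}\Psi_S$ to Eq.~(\ref{proj}), where $\Psi_S$ is the singlet part of $\Psi$. We have no general bound on this term.

In the two-channel contact theory, however, it can be included exactly by taking Eq.~(\ref{flavor}) to be the eigenvectors of the coupling matrix. The right-hand sides of Eqs.~(\ref{master}), (\ref{bound}) and (\ref{nobound}) are then multiplied by $2s^2/c^2$, and $\delta_8$ refers to the new $|O\rangle$. For the potential of Ref.~\cite{KChen26}, where strange-meson exchange is reduced by a factor $g_x$,
$$\frac{s^2}{c^2}=\frac{\sqrt{1+8g_x^2}-1}{\sqrt{1+8g_x^2}+1}.$$
Their value $g_x=0.6$ multiplies the width bounds by 0.65.

\section{Summary}\label{sec4}

For an $SU(3)$-symmetric potential, the decay $P_{cs}(4459)\to\Lambda_c\bar D_s^*$ is fixed by the threshold splitting, the $\Xi_c\bar D^*$ wave function and octet scattering. Equation~(\ref{master}) states this to all orders, including the closed channels that are important in Ref.~\cite{Chen21}. It leads to the lower bound (\ref{bound}) on the open-charm width, and the same method gives the two-sided bound (\ref{ratio}) on the decay ratio. The natural size of $\Gamma(\Lambda_c\bar D_s^*)/P$ is $2\sqrt{BQ}=67$ MeV. Within our assumptions, a width near 1 MeV requires either a very small $\Xi_c\bar D^*$ component or strong $\Lambda_c\bar D^*$ scattering.

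The inequalities rely on the slope condition (\ref{class}). It holds automatically for the contact theories listed above, but must be checked for other potentials. We have not checked it for the one-boson-exchange solution of Ref.~\cite{Chen20}, and the classes in Table~\ref{bounds} do not include the 0.3--0.4 GeV cutoffs of Ref.~\cite{Deng}. Equation~(\ref{master}) does not need this condition.

We know of no direct determination of $\delta_8$ or $\mathcal T_8$. Both can be obtained from $\Lambda_c\bar D^*$--$J/\psi N$ scattering near 4.36 GeV, for example in lattice QCD. Together with a confirmed $P_{cs}(4459)$ width, they would test the molecular assignment without a model for the decay vertices.

\end{document}
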